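# Short Labels in Time-Stamp Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded time-stamp system lets $n$ processes renew their labels forever so that comparing any two current labels shows which is newer. The least number of labels needed has been known to lie between $2^n-1$ and $n2^{n-1}$. We prove that $O(2^n\log n)$ labels suffice, and that this order of magnitude is the threshold at which a random tournament becomes such a system.

## 1 Introduction

The legacy GPS signal reports the current week in ten bits. The counter started in January 1980 and returned to zero in August 1999 and in April 2019. Both times, some receivers mistook the present for a date almost twenty years in the past. A longer counter postpones such an accident, but no finite counter excludes it.

The accident can be excluded if only a few stamps are in use at a time. Suppose that Alice and Bob each keep a copy of a file. Whoever saves a copy marks it *rock*, *paper*, or *scissors*, choosing the mark that beats the one on the other copy. The winning mark always identifies the newer copy, however long the two keep working.

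Israeli and Li [8] introduced the general version of this scheme and asked how many labels it needs. Each of $n$ processes holds a label from a fixed finite set. An adversary repeatedly names a process, which must then take a label that beats the labels of all the others. Let $f(n)$ be the least number of labels with which this can go on forever. Israeli and Li proved that $2^n-1\le f(n)\le 3^{n-1}$.

Zielonka [15] found a smaller system; see Cori and Sopena [1]. His label consists of the name $i$ of a process and one bit $u_j$ for each other process $j$. For $i<j$, the label $(j,v)$ beats $(i,u)$ if $u_j=v_i$ and loses to it otherwise. A process can set its bits so as to beat everyone else. Thus
$$2^n-1\le f(n)\le n2^{n-1}.$$
To our knowledge, the order of neither bound has been improved since. The gap is essentially the cost of writing a name into each label, and the question is whether this cost is necessary.

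A classical approach is to use a tournament in which *every* set of $n-1$ labels is beaten by some label. Such tournaments are the subject of Schütte's problem. Erdős [3] showed that random tournaments of size $O(n^22^n)$ have this property. E. and G. Szekeres [14] proved that it requires at least $(n+1)2^{n-2}-1$ vertices, so this approach cannot remove the factor $n$.

Related work changes the model. Dolev and Shavit [2] and Haldar and Vitányi [7] allow operations to overlap in time. Saks and Zaharoglou [12] obtain labels of $\Theta(\log^2 n)$ bits when the order may be decoded from all the labels together. We keep the original model, in which operations are sequential and two labels are compared without further information. Zielonka's graphs also appear in oriented colouring [13].

The main result of this article is that the factor $n$ is not necessary:
$$f(n)=O(2^n\log n).$$
The optimal label length is therefore at most $n+\log\log n+O(1)$ bits, against the previous bound of $n+\log n+O(1)$ and the lower bound of $n$. Almost every tournament of this size works, and the comparison can be made computable by circuits of polynomial size. We also prove that almost no tournament with $(1-\varepsilon)2^n\ln n$ vertices works. We do not determine $f(n)$ up to a constant factor: a gap of order $\log n$ remains for arbitrary graphs.

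## 2 Outline

Section 3 defines time-stamp systems and records two counting lemmas. Section 4 gives a deterministic rule for staying away from a sparse family of positions. Section 5 applies this rule at several scales at once to prove the upper bound. Section 6 proves the lower bound for random tournaments, and Section 7 lists what is left open.

## 3 Labels and Chains

Throughout, $\log$ is the binary logarithm. We write $S+y$ for $S\cup\{y\}$ and $S-x$ for $S\setminus\{x\}$.

An *oriented graph* is a finite set $V$ of *labels* with an asymmetric relation $\prec$. If $x\prec y$, then $y$ *dominates* $x$. The graph is a *tournament* if any two distinct labels are comparable. For $U\subseteq V$, let $D(U)$ be the set of labels that dominate every member of $U$.

A *chain* is a set of labels that is linearly ordered by $\prec$. An $n$-*chain* is a chain of size $n$. The *top* and the *initial segments* of a chain refer to this order.

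**Definition 1.** An oriented graph is a *time-stamp system of order $n$* if there is a nonempty family $\mathcal F$ of $n$-chains with the following property. For each $S\in\mathcal F$ and each $x\in S$, there is a label $y\in D(S-x)$ such that $S-x+y\in\mathcal F$. We call such a family a *strategy*. The least size of a system of order $n$ is denoted by $f(n)$.

The members of $\mathcal F$ are the sets of labels that the processes may hold. The label $x$ belongs to the process named by the adversary, and $y$ is its replacement.

For example, let $V=\mathbb Z_7$, with $x\prec y$ when $y-x\in\{1,2,4\}$. Any two labels have a common dominator, so the family of all 3-chains is a strategy. From $\{0,1,2\}$, the holder of $0$ moves to $3$, whereas the holder of $1$ moves to $4$.

A graph that contains a system of order $n$ as a subgraph is itself such a system. The *distance* between two $n$-element sets is
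$$d(R,S)=|R\setminus S|=|S\setminus R|.$$
It satisfies the triangle inequality.

The first lemma is the halving argument of Israeli and Li [8], in the form needed in Section 6.

**Lemma 1.** Let $\mathcal F$ be a strategy, and let $P$ be an initial segment of one of its members, with $|P|=n-t$ and $t\ge1$. Let $W(P)$ be the set of labels $v\in D(P)$ such that $P+v$ is also an initial segment of a member of $\mathcal F$. Then $|W(P)|\ge2^t-1$.

*Proof.* The set $W(P)$ is nonempty, which settles the case $t=1$. Let $t\ge2$, $v\in W(P)$, and $u\in W(P+v)$. Take a member of $\mathcal F$ with initial segment $P+v+u$ and apply Definition 1 with $x=v$. The resulting member has initial segment $P+u$. Hence $W(P+v)\subseteq W(P)\cap D(v)$.

By induction, every label of $W(P)$ has at least $2^{t-1}-1$ dominators in $W(P)$. By asymmetry, the average number of such dominators is at most $(|W(P)|-1)/2$. ∎

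The second lemma is a standard count of transitive subtournaments; see Moon [11].

**Lemma 2.** Every tournament with $N\ge2^{n+1}$ labels has at least $\frac12N^n2^{-\binom n2}$ chains of size $n$.

*Proof.* Let $g_k(x)=\prod_{i=0}^{k-1}\max\{0,(x+1)2^{-i}-1\}$. This function is convex, being a product of nonnegative, nondecreasing, convex functions.

We show by induction on $k$ that any tournament with $N\ge1$ labels has at least $g_k(N)$ chains of size $k$. The case $k=1$ is immediate. For $k>1$, classify the chains by their least element. Their number is at least
$$\sum_v g_{k-1}(|D(v)|)\ge N g_{k-1}\Big(\frac{N-1}2\Big)=g_k(N).$$
Finally, for $N\ge 2^{n+1}$,
$$g_n(N)\ge\prod_{i<n}N2^{-i}\Big(1-\frac{2^i}N\Big)\ge N^n2^{-\binom n2}\Big(1-\frac{2^n}N\Big).\qquad∎$$

In a *random tournament*, each pair of labels is oriented by an independent fair coin. An event holds *with high probability* if its probability tends to $1$ as $n\to\infty$.

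## 4 Keeping a Distance

Fix an oriented graph, integers $\rho\ge1$ and $n>3\rho$, and a family $\mathcal N$ of $n$-chains, called *targets*. We show how to stay at distance more than $\rho$ from every target, provided that there are never too many targets nearby. The tool is a weight function in the spirit of Erdős and Selfridge [4].

Let $P$ be a nonempty chain with top $v$, and let $R$ be a target containing $v$. Put
$$a(R,P)=|\{u\in R: v\prec u\}|,\qquad b(R,P)=|\{u\in R\setminus P: u\prec v\}|.$$
These count the labels of $R$ that are still ahead and those that have been missed. Their sum is $|R\setminus P|$. Define
$$w(R,P)=4^{-a(R,P)}8^{-b(R,P)},\qquad \tau=2^{-3\rho-1}.$$

**Definition 2.** Let $\Phi(P)$ be the sum of $w(R,P)$ over all targets $R$ that contain the top of $P$ and satisfy $|R\setminus P|<3\rho$. A chain is *$(\mathcal N,\rho)$-safe* if $\Phi(P)\le\tau$ for each of its nonempty initial segments $P$.

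In this section we simply say "safe". The next lemma shows that the removal of a label, which is the adversary's only move, does no harm.

**Lemma 3.** Every subset of a safe chain is safe.

*Proof.* An initial segment $P'$ of the subset is contained in the initial segment $P$ of the original chain that has the same top. Passing from $P$ to $P'$ leaves each $a(R,\cdot)$ unchanged and does not decrease any $b(R,\cdot)$. Thus $\Phi(P')\le\Phi(P)$. ∎

**Lemma 4.** Let $S$ be an $n$-chain.

1. If $S$ is safe, then $d(R,S)>\rho$ for every target $R$.
2. If $d(R,S)>3\rho$ for every target $R$, then $S$ is safe.

*Proof.* Suppose that $d(R,S)\le\rho$ for a target $R$. Let $P$ be the initial segment of $S$ that ends at the top of $R\cap S$. Then $R\setminus P=R\setminus S$, so $\Phi(P)\ge w(R,P)\ge8^{-\rho}>\tau$. This proves the first part.

In the second part, $|R\setminus P|>3\rho$ for all $P\subseteq S$ and all targets $R$. Hence every sum $\Phi(P)$ is empty. ∎

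**Lemma 5.** Let $S$ be a safe $n$-chain with at most $2^{3\rho-1}$ targets within distance $3\rho$. Then $S+y$ is safe for all but at most $32\rho$ labels $y\in D(S)$.

*Proof.* The only initial segment of $S+y$ that needs to be checked is $S+y$ itself. It therefore suffices to prove that
$$\sum_{y\in D(S)}\Phi(S+y)\le32\rho\tau. \tag{1}$$

Let $R$ be a target that contributes to this sum. Then $d(R,S)\le3\rho<n$, so $R\cap S$ is nonempty. Let $v$ be its top, and let $P_R$ be the initial segment of $S$ that ends at $v$. Write $a=a(R,P_R)$ and $b=b(R,P_R)$. Note that $a+b=d(R,S)$.

The target $R$ can contribute to $\Phi(S+y)$ only if $y\in R$. Such a label $y$ dominates $v$, so it is the $i$-th label of $R$ above $v$ for some $i\ge1$. No label of $R$ above $v$ lies in $S$. Consequently,
$$w(R,S+y)=4^{-(a-i)}8^{-(b+i-1)}=8\cdot2^{-i}\,w(R,P_R).$$
Summing over $i$, the total contribution of $R$ is at most $8w(R,P_R)$. We distinguish two kinds of targets.

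**Case I:** $d(R,S)<3\rho$. Then $w(R,P_R)$ is a term of $\Phi(P_R)$. Also, $|P_R|\ge|R\cap S|>n-3\rho$, and $S$ has only $3\rho$ initial segments of such sizes. As $S$ is safe, the weights $w(R,P_R)$ of these targets sum to at most $3\rho\tau$.

**Case II:** $d(R,S)=3\rho$. Then $w(R,P_R)\le4^{-3\rho}$. The weights of these targets sum to at most $2^{3\rho-1}4^{-3\rho}=\tau$.

The left side of (1) is thus at most $8(3\rho+1)\tau\le32\rho\tau$. ∎

## 5 Upper Bound

In this section, $n$ is sufficiently large and the graph is a tournament on
$$N=\lceil10^8\cdot2^n\ln n\rceil$$
labels. We make no attempt to optimize the constant. Put $\mu=N2^{-n}$, so that $10^8\ln n\le\mu\le n$ and $N\le4^n$. Call an $n$-chain $S$ *poor* if $|D(S)|<\mu/2$.

The proof faces two obstacles. First, a chain in a random tournament is poor with only polynomially small probability, while there are $2^{\Theta(n^2)}$ chains. A union bound cannot exclude poor chains, so the processes have to steer around them. Second, chains at a small distance share many dominators, so poor chains come in clusters. Some clusters are too dense for Lemma 5.

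We treat chains near a dense cluster as dangers of a second level, chains near a dense cluster of those as dangers of a third level, and so on. Hierarchies of this kind are familiar from the work of Gács [6] on reliable cellular automata. Here the probability of a danger falls so quickly with its level that a union bound applies after $O(\log\log n)$ levels. Avoiding all lower levels excludes only $O(\log n)$ labels per move.

For $s\ge1$, define
$$\rho_s=16^s,\qquad m_s=2^{\rho_s/4},\qquad M_s=m_1m_2\cdots m_{s-1}.$$
In particular, $M_1=1$, $M_2=16$, and $M_3=2^{68}$. Let $L$ be the least integer with $M_L\ge n^2$.

**Lemma 6.** The following estimates hold.

1. $3(\rho_1+\dots+\rho_{i-1})\le\rho_i/5$ and $M_{i+1}\le2^{4\rho_i/15}$ for all $i\ge1$.
2. $\sum_{i\ge1}\rho_i/M_i<33$.
3. $\rho_L\le2^{11}\log n$ and $M_L\le n^{35}$.

*Proof.* Part 1 follows from $\rho_1+\dots+\rho_{i-1}\le\rho_i/15$. In part 2, the first two terms equal $16$. For $i\ge3$, the $i$-th term is at most $16\rho_{i-1}2^{-\rho_{i-1}/4}$, and these bounds sum to less than $1$.

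For part 3, the minimality of $L$ gives $m_{L-2}\le M_{L-1}<n^2$. Hence $\rho_{L-2}<8\log n$. It follows that $\rho_{L-1}<2^7\log n$ and $\rho_L<2^{11}\log n$. Now part 1 gives $M_L\le n^{35}$. ∎

**Definition 3.** The families $\mathcal B_s$ and $\mathcal N_s$ of $n$-chains are defined recursively.

1. $\mathcal B_1$ is the family of poor chains.
2. $\mathcal N_s$ is a maximal subfamily of $\mathcal B_s$ whose members are at pairwise distances greater than $\rho_s$, selected by some fixed rule.
3. $\mathcal B_{s+1}$ is the family of $n$-chains that have at least $m_s$ members of $\mathcal N_s$ within distance $3\rho_s$.

Let $\mathcal F$ be the family of $n$-chains that are $(\mathcal N_s,\rho_s)$-safe for every $s<L$.

**Lemma 7.** If $\mathcal B_L=\varnothing$ and $\mathcal F\ne\varnothing$, then $\mathcal F$ is a strategy.

*Proof.* Let $S\in\mathcal F$. By the maximality of $\mathcal N_s$, each member of $\mathcal B_s$ is within distance $\rho_s$ of a member of $\mathcal N_s$. Lemma 4 therefore gives $S\notin\mathcal B_s$ for all $s<L$. By assumption, also $S\notin\mathcal B_L$.

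Fix $s<L$. Since $S\notin\mathcal B_{s+1}$, fewer than $m_s\le2^{3\rho_s-1}$ members of $\mathcal N_s$ are within distance $3\rho_s$ of $S$. By Lemma 5, at most $32\rho_s$ labels $y\in D(S)$ make $S+y$ unsafe at level $s$. The number of labels excluded at all levels together is at most
$$32(\rho_1+\dots+\rho_{L-1})\le\tfrac{32}{15}\rho_L\le2^{13}\log n<\mu/2.$$
Since $S\notin\mathcal B_1$, we have $|D(S)|\ge\mu/2$. Hence there is a label $y\in D(S)$ for which $S+y$ is safe at every level $s<L$. By Lemma 3, $S-x+y\in\mathcal F$ for every $x\in S$. ∎

It remains to verify the two assumptions of Lemma 7 in a random tournament. For this we unfold Definition 3 into a tree.

**Definition 4.** Let $1\le s\le L$, and let $S$ be a set of $n$ labels. A *certificate of level $s$ at $S$* is an ordered rooted tree with an $n$-element set of labels at each node, such that:

1. the root is $S$, and it has one child, which has level $s$;
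2. each node of level $i\ge2$ has $m_{i-1}$ children of level $i-1$, and the nodes of level $1$ are leaves;
3. each node of level $i$ is within distance $3\rho_i$ of its parent;
4. any two siblings of level $i$ are at distance greater than $\rho_i$.

These conditions do not depend on the orientation. A certificate is *transitive* if all its nodes are chains. It is *valid* if it is transitive and all its leaves are poor.

By Definition 3, if a chain $S$ is within distance $3\rho_s$ of a member of $\mathcal B_s$, then there is a valid certificate of level $s$ at $S$.

A certificate of level $s$ has $M_s/M_i$ nodes of level $i$, and so $M_s$ leaves. By Lemma 6,
$$\Lambda:=\sum_{i=1}^s3\rho_i\frac{M_s}{M_i}\le100M_s. \tag{2}$$
Each node of level $i$ has at most $3\rho_i$ labels outside its parent. Thus a certificate contains at most $Q:=n+100M_L\le n^{36}$ labels in total.

The next two lemmas concern a random tournament. The first shows that the leaves of a certificate behave almost independently. Its proof is a lower-tail estimate of the kind used by Janson [9].

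**Lemma 8.** Fix a certificate of level $s$, and let $X$ be the union of its nodes. Given any orientation of the pairs inside $X$, the probability that all leaves have fewer than $\mu/2$ dominators is at most $e^{-\mu M_s/25}$.

*Proof.* Write $M=M_s$, and let $R_1,\dots,R_M$ be the leaves.

**Claim 1.** $\sum_{k=1}^M2^{-d(R_j,R_k)}\le2$ for each $j$.

*Proof of the claim.* By Lemma 6, a leaf is within distance $\rho_i/5$ of its ancestor of level $i$. Suppose that the paths from the root to the leaves $j$ and $k$ separate at two siblings of level $i$. Then
$$d(R_j,R_k)>\rho_i-2\rho_i/5=3\rho_i/5.$$
For given $j$ and $i$, there are at most $M_{i+1}\le2^{4\rho_i/15}$ such indices $k$. Together they contribute at most $2^{-\rho_i/3}$. The whole sum is at most $1+\sum_i2^{-\rho_i/3}\le2$. ∎

For $z\notin X$, let $H_z$ be the number of indices $j$ with $z\in D(R_j)$. The variables $H_z$ are independent of each other and of the pairs inside $X$. We have $\mathbb EH_z=M2^{-n}$. By Claim 1,
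$$\mathbb EH_z^2=\sum_{j,k}2^{-n-d(R_j,R_k)}\le2M2^{-n}.$$
The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ now yields
$$\mathbb Ee^{-H_z/4}\le1-\tfrac3{16}M2^{-n}.$$

If all leaves have fewer than $\mu/2$ dominators, then $\sum_zH_z<\mu M/2$. There are at least $N-Q\ge0.9N$ labels outside $X$. By Markov's inequality, the probability in question is at most
$$e^{\mu M/8}\;\mathbb E\prod_{z\notin X}e^{-H_z/4}\le\exp\Big(\frac{\mu M}8-0.9\cdot\frac{3\mu M}{16}\Big)\le e^{-\mu M/25}.\qquad∎ \tag{3}$$

The second lemma shows that the cost of choosing a certificate is only polynomial per leaf.

**Lemma 9.** Fix a set $S$ of $n$ labels, and condition on any orientation of $S$ that makes it a chain. The expected number of transitive certificates of level $s$ at $S$ is at most $n^{10^6M_s}$.

*Proof.* List the nodes of the tree in a fixed order, with parents before children. Call a label of a non-root node *new* at that node if it occurs in no earlier node. Put $p=n2^{3\rho_L-n}$.

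First, fix a certificate with $\nu$ new labels in total. Reveal the orientation on its labels one label at a time, in order of first appearance. Let $u$ be new at a node $R$ with parent $R'$. When $u$ is reached, the orientation on $R\cap R'$ is already known, and
$$n-3\rho_L\le|R\cap R'|\le n-1.$$
For the certificate to be transitive, $(R\cap R')+u$ must be a chain. The conditional probability of this is at most $(|R\cap R'|+1)2^{-|R\cap R'|}\le p$. Hence the certificate is transitive with probability at most $p^\nu$.

Next, we sum $p^\nu$ over all certificates, choosing the nodes in order. A node $R$ of level $i$ is specified by a number $r\le3\rho_i$, by $r$ labels removed from its parent, and by $r$ labels added. Each added label is either one of at most $Q$ earlier labels, with weight $1$, or one of at most $N$ new labels, with weight $p$. The total weight of the choices for $R$ is at most
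$$\sum_{r=0}^{3\rho_i}\big(n(Q+Np)\big)^r\le\big(2n(Q+Np)\big)^{3\rho_i}.$$
By Lemma 6, $Np=n\mu2^{3\rho_L}\le n^{6146}$. Thus $2n(Q+Np)\le n^{10^4}$. Multiplying over the nodes gives the bound $n^{10^4\Lambda}$, and (2) completes the proof. ∎

We can now prove the main result.

**Theorem 1.** With high probability, a random tournament on at least $10^8\cdot2^n\ln n$ labels is a time-stamp system of order $n$. In particular, $f(n)=O(2^n\log n)$.

*Proof.* By passing to a subtournament, we may assume that there are exactly $N$ labels.

Whether a certificate is transitive depends only on the pairs inside the union of its nodes. Lemmas 8 and 9 therefore combine to show that, for each $n$-element set $S$ and each $s\le L$,
$$\Pr\big[\,d(S,R)\le3\rho_s\text{ for some }R\in\mathcal B_s\ \big|\ S\text{ is a chain}\,\big]\le n^{10^6M_s}e^{-\mu M_s/25}\le \tfrac12n^{-M_s}. \tag{4}$$

Apply (4) with $s=L$ and sum over $S$. Since $M_L\ge n^2$,
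$$\Pr[\mathcal B_L\ne\varnothing]\le N^nn^{-n^2}\le(4/n)^{n^2}.$$

By the second part of Lemma 4, an $n$-chain outside $\mathcal F$ is within distance $3\rho_s$ of a member of $\mathcal B_s$ for some $s<L$. By (4), this has conditional probability at most $\sum_sn^{-M_s}\le2/n$. The expected number of $n$-chains is at most $N^n2^{-\binom n2}$. So the expected number of $n$-chains outside $\mathcal F$ is at most $\frac2nN^n2^{-\binom n2}$. Lemma 2 and Markov's inequality give
$$\Pr[\mathcal F=\varnothing]\le4/n.$$

Both assumptions of Lemma 7 thus hold with high probability. ∎

A typical tournament takes exponentially many bits to describe. The proof, however, examines only polynomially many pairs at a time, and this gives a concise system.

**Theorem 2.** There are time-stamp systems of order $n$ whose labels have $n+\log\log n+O(1)$ bits and whose relation $\prec$ is computed by a Boolean circuit of size $n^{O(1)}$.

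*Proof.* Put $k=2\lceil\mu M_L\rceil$ and $K=Q^2+(k+1)Q$. Then $K=n^{O(1)}$.

We use the standard polynomial construction of $K$-wise independent bits [10]. Encode each unordered pair of labels as an element of the field of size $2^{4n}$. Choose a uniformly random polynomial of degree less than $K$ over this field. Orient each pair according to the last bit of the value of the polynomial at that pair. Any $K$ orientations are independent and uniform, and each resulting relation has a circuit of polynomial size.

Lemma 9 and the expected number of chains involve at most $Q^2$ pairs at a time, so they are unaffected. Only Lemma 8 needs another look.

In its notation, let $\xi_z=1-e^{-H_z/4}\in[0,1]$. Given the orientation inside $X$, any $k+1$ of these variables have the same joint distribution as before. Write $\sigma_i$ for the $i$-th elementary symmetric polynomial. Since $k$ is even, the Bonferroni inequalities give
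$$\prod_z(1-x_z)\le\sum_{i=0}^k(-1)^i\sigma_i(x)\le\prod_z(1-x_z)+\sigma_{k+1}(x)$$
whenever all $x_z\in[0,1]$. Apply the left inequality to $(\xi_z)$, take expectations, and apply the right inequality to $(\mathbb E\xi_z)$. Since $\sum_z\mathbb E\xi_z\le\mu M/4\le k/8$, we obtain
$$\mathbb E\prod_z(1-\xi_z)\le\prod_z(1-\mathbb E\xi_z)+\frac{(k/8)^{k+1}}{(k+1)!}\le\prod_z(1-\mathbb E\xi_z)+e^{-2\mu M}.$$
Thus the bound in (3) at most doubles, and (4) holds with $n^{-M_s}$ on the right. This is all that the rest of the proof of Theorem 1 uses. ∎

## 6 Lower Bound for Random Tournaments

Fix $0<\varepsilon<1$. In this section, $n$ is sufficiently large and
$$N=\lfloor(1-\varepsilon)2^n\ln n\rfloor,\qquad\mu=N2^{-n},\qquad h=\lceil4\log n\rceil,\qquad\ell=\lceil\log^3n\rceil.$$

At this size, a typical chain $S$ contains a label whose removal creates no new dominators. By repeatedly removing such labels, the adversary exhausts $D(S)$. The difficulty is that a strategy might use only atypical chains. We show that it would then need many atypical chains with disjoint parts, which a random tournament does not have.

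**Definition 5.** A *fan* is a tuple $(U,Y_1,\dots,Y_{n^2})$ of pairwise disjoint sets of labels such that $|U|=n-2h$, each $|Y_i|=h$, and $Y=\bigcup_iY_i$ is contained in $D(U)$. The part $Y_i$ is *fertile* if at least one of the following conditions holds.

- **(a)** There is a set $Z\subseteq D(U)\setminus Y$ with $|Z|=h$ and $|D(U\cup Y_i\cup Z)\setminus Y|\ge\ell$.
- **(b)** There are sets $A\subseteq U$ and $Z\subseteq D(U)\setminus Y$, with $|A|<\ell$ and $|Z|=h+|A|$, that have the following property. For each $x\in U\setminus A$, some label $z\prec x$ dominates all of $((U\setminus A)-x)\cup Y_i\cup Z$.

**Lemma 10.** Every tournament that is a time-stamp system of order $n$ contains a fan all of whose parts are fertile.

*Proof.* Let $\mathcal F$ be a strategy, and let $U$ be an initial segment of size $n-2h$ of one of its members.

We first choose $S_1,\dots,S_{n^3}\in\mathcal F$, each with initial segment $U$, such that the sets $Y_i$ of the $h$ lowest labels of $S_i\setminus U$ are pairwise disjoint. This can be done greedily. At each of the $h$ steps that build $Y_i$, Lemma 1 offers at least $2^{h+1}-1>hn^3$ candidates.

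For each $i$, run the following procedure from $S=S_i$. While there is a label $x\in U\cap S$ with $D(S-x)=D(S)$, replace $S$ by a member $S-x+y$ of $\mathcal F$ given by Definition 1. Stop when there is no such $x$, or after $\ell$ replacements.

Each replacement has $y\in D(S)$ and $D(S-x+y)\subseteq D(S)$. Hence all added labels lie in $D(S_i)$. They are distinct, because none of them is ever removed. The final chain has the form $(U\setminus A_i)\cup Y_i\cup Z_i$, where
$$|A_i|\le\ell,\qquad |Z_i|=h+|A_i|,\qquad Z_i\subseteq D(U)\setminus Y_i.$$

Join two indices $i\ne j$ if $Z_i$ meets $Y_j$ or $Z_j$ meets $Y_i$. Each $Z_i$ meets at most $h+\ell$ of the disjoint sets $Y_j$, so this graph has average degree at most $2(h+\ell)$. It therefore has an independent set of size $n^2$. Keep only the indices in this set. They define a fan in which every $Z_i$ is disjoint from $Y$.

**Case I:** $|A_i|=\ell$. Condition (a) holds with $Z=S_i\setminus(U\cup Y_i)$, because the $\ell$ added labels lie in $D(S_i)\setminus Y$.

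**Case II:** $|A_i|<\ell$. Let $S$ be the final chain. For each $x\in U\setminus A_i$, there is a label $z\in D(S-x)\setminus D(S)$. We have $z\ne x$, since $x$ does not dominate $Y_i$. Thus $z\prec x$, and condition (b) holds with $A=A_i$ and $Z=Z_i$. ∎

Call a tournament *balanced* if the following holds for all sets $B'\subseteq B$ of labels with $|B|\le n-h$. At most $(1+\varepsilon)N2^{-|B|}$ labels outside $B$ dominate all members of $B'$ and no member of $B\setminus B'$.

**Lemma 11.** With high probability, a random tournament on $N$ labels is balanced.

*Proof.* For fixed $B$ and $B'$, the count is binomial with mean at most $N2^{-|B|}$. Moreover, $N2^{-|B|}\ge\mu2^h\ge n^4$. By Chernoff's bound, the condition fails with probability at most $e^{-\varepsilon^2n^4/3}$. There are at most $2^{3n^2}$ pairs $(B,B')$. ∎

**Lemma 12.** The probability that a random tournament on $N$ labels is balanced and contains a fan all of whose parts are fertile tends to $0$.

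*Proof.* Fix pairwise disjoint sets $U,Y_1,\dots,Y_{n^2}$ of the sizes in Definition 5. Reveal all orientations except those between $Y$ and $V\setminus(U\cup Y)$.

The revealed pairs determine whether these sets form a fan. They also determine whether the inequalities in the definition of balance hold when $B\subseteq V\setminus Y$ and only labels outside $Y$ are counted. Assume that both are the case. Then
$$|D(U)\setminus Y|\le2\mu2^{2h}\le n^9.$$

A label $z$ as in condition (b) lies outside $Y\cup Z$, since $z\prec x$. It also lies outside $U$, since it dominates $Y_i$. Consequently, the fertility of $Y_i$ depends only on the revealed pairs and on the pairs between $Y_i$ and $V\setminus(U\cup Y)$. Thus the parts are fertile independently of each other.

**Claim 2.** Each part is fertile with conditional probability at most $2^{-\ell/2}$.

*Proof of the claim.* For condition (a), there are at most $n^{9h}$ choices of $Z$. For each choice, $|U\cup Z|=n-h$, so $D(U\cup Z)\setminus Y$ has at most $2\mu2^h$ members. Each of them dominates $Y_i$ independently with probability $2^{-h}$. Thus (a) has probability at most
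$$n^{9h}\frac{(2\mu)^\ell}{\ell!}\le n^{9h}2^{-\ell}.$$

For condition (b), there are $e^{O(\log^4n)}$ choices of $A$ and $Z$. Fix one, and put $B=(U\setminus A)\cup Z$, so that $|B|=n-h$. For $x\in U\setminus A$, let $C_x$ be the set of labels outside $U\cup Y\cup Z$ that dominate $B-x$ and are dominated by $x$. These sets are pairwise disjoint, and each has size at most $(1+\varepsilon)\mu2^h$.

The probability that no member of $C_x$ dominates $Y_i$ is at least
$$(1-2^{-h})^{(1+\varepsilon)\mu2^h}\ge n^{-(1-\varepsilon^2)/(1-2^{-h})}\ge n^{-1+\varepsilon^2/2}.$$
These events are independent, and there are at least $n/2$ of them. Condition (b) requires that all of them fail. Its probability is therefore at most
$$\exp\big(O(\log^4n)-\tfrac12n^{\varepsilon^2/2}\big).$$
For large $n$, the two bounds sum to at most $2^{-\ell/2}$. ∎

There are at most $N^{n+hn^2}$ choices of the sets $U,Y_1,\dots,Y_{n^2}$. Each choice is a fan with probability $2^{-(n-2h)hn^2}$. The expected number of fans is thus at most
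$$N^n(\mu2^{2h})^{hn^2}\le(4n^{9h})^{n^2}.$$
By Claim 2 and independence, the probability in the lemma is at most $(4n^{9h}2^{-\ell/2})^{n^2}$. This tends to $0$, because $h\log n=o(\ell)$. ∎

**Theorem 3.** For every fixed $\varepsilon>0$, with high probability a random tournament on at most $(1-\varepsilon)2^n\ln n$ labels is not a time-stamp system of order $n$.

*Proof.* Adding labels preserves the property of being a system. We may therefore assume that $\varepsilon<1$ and that there are exactly $N$ labels. The result follows from Lemmas 10, 11, and 12. ∎

## 7 Conclusion

We have shown that
$$2^n-1\le f(n)\le O(2^n\log n).$$
Thus Zielonka's construction is not asymptotically optimal, and the best label length is $n+O(\log\log n)$ bits. The new systems are too small to have Schütte's property. They contain sets of $n-1$ labels with no common dominator, and the strategy never reaches them.

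For random tournaments, Theorems 1 and 3 determine the threshold up to a constant factor. Whether $f(n)=O(2^n)$ remains open, and Theorem 3 shows that a positive answer would need an atypical graph.

Our bound is asymptotic, and its constant is far too large for practical use. Theorem 2 makes the comparison of labels efficient in the circuit model. It gives neither an explicit choice of the circuit nor an efficient way to select the next label. We do not know whether these can be achieved with labels of the same length.
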